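# The de Sitter end state of the superfluid Chaplygin gas without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the superfluid Chaplygin gas a condensate acts as dark energy and its excitations act as dark matter. The model predicts that the matter disappears and the universe becomes de Sitter. This has been shown only for homogeneous isotropic universes, with an exact solution only when the polytropic index $\nu$ is infinite. We integrate the homogeneous model for every $\nu\ge1$. We then prove the prediction for the full Einstein–superfluid equations under all sufficiently small perturbations, with no symmetry. The allowed size of the perturbation is uniform over $3\le\nu\le\infty$, from phonons to dust. Gapped excitations are covered too. The range is sharp: for $1\le\nu<3$ the homogeneous solution is unstable.

*Keywords:* Dark Energy, Dark Matter, relativistic superfluid, Chaplygin gas, nonlinear stability

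*PACS:* 95.36.+x, 95.35.+d, 04.20.Ex, 98.80.Jk, 47.37.+q

## 1. Introduction

Most of the energy of the universe is attributed to dark matter (DM) and dark energy (DE). The Chaplygin gas [1] and its generalizations [2] describe both with one barotropic fluid, but the sound speed of that fluid spoils the matter power spectrum [3].

Popov [4] proposed a two-fluid alternative, the superfluid Chaplygin gas (SCG). Its condensate obeys the Chaplygin law, and its normal component has pressure proportional to the power $\nu+1$ of temperature. He solved the flat Friedmann equations exactly for $\nu=\infty$ and numerically for finite $\nu$, and found a de Sitter end state. Later work treated statefinder diagnostics [5], observational constraints [6] and linear perturbations [7]. For general fluid–superfluid media, Beltrán Jiménez et al. [8] use necessary conditions for linear stability to exclude slow roll. Their conditions leave a stable approach to de Sitter space possible.

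Nonlinear stability of accelerated expansion is known for simpler sources: vacuum [9], scalar fields [10], a fluid with $0<p/\rho\le1/3$ [11], dust [12], and single Chaplygin or polytropic fluids [13]. These theorems do not apply to the SCG. It has two velocities, and its components interact through the highest derivatives in the equations. Moreover, cosmology requires very large $\nu$, where second sound degenerates and the usual hyperbolic estimates lose a derivative.

In this letter we prove nonlinear stability of the SCG with constants that survive this limit, and we find the exact range of $\nu$ in which it holds. To our knowledge this is the first global nonlinear stability theorem for a self-gravitating two-fluid superfluid. We use the action

$$S=\int\Big(\frac{R}{16\pi G}+\mathcal L\Big)\sqrt{-g}\,d^4x \tag{1}$$

with signature $(-+++)$. The unit of energy density is the constant $2M$ of [4], and $8\pi G=3$. The final Hubble rate is then 1.

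## 2. Condensate and excitations

The condensate is described by a closed one-form $\mu_a$, the rescaled gradient of its phase. Put

$$c=\sqrt{1+\mu_a\mu^a},\qquad \mathcal G_{ab}=g_{ab}+\mu_a\mu_b,\qquad \mathcal G^{ab}=g^{ab}-c^{-2}\mu^a\mu^b .$$

Here $\mathcal G_{ab}$ is the acoustic metric and $\mathcal G^{ab}$ is its inverse. All other indices are moved with $g$. The condensate pressure is $-c$. If $\mu_a\mu^a=-\mu^2\le0$, then $\mu$ is the chemical potential, $c$ is the sound speed and $\rho_{\rm c}=1/c$.

The excitations carry an entropy current $s^a$. We take

$$\mathcal L=-c-c^\eta f(\sigma),\qquad s^a=c^\eta\sigma u^a,\qquad \mathcal G_{ab}u^au^b=-1,\qquad \eta\in\{0,1\}, \tag{2}$$

where $f$ is smooth for $\sigma>0$, $f(0^+)=0$ and $f'>0$. Define

$$T=f',\qquad h=\sigma T,\qquad p=h-f,\qquad \ell=\ln\sigma,\qquad \kappa=\frac{d\ln T}{d\ell}.$$

The thermal momentum $\theta_a=\partial\mathcal L/\partial s^a$, the particle current $n^a=-\partial\mathcal L/\partial\mu_a$ and the energy-momentum tensor are

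$$\theta_a=T\mathcal G_{ab}u^b,\qquad n^a=\frac{1-\eta p}{c}\,\mu^a-c^\eta h\,(u^b\mu_b)\,u^a, \tag{3}$$

$$T_{ab}=\frac{1-\eta p}{c}\,\mu_a\mu_b+c^\eta h\,u_au_b+Pg_{ab},\qquad P=-c+c^\eta p . \tag{4}$$

Popov's model is the case $\eta=0$ with constant $\kappa=1/\nu$. Indeed, if $\Gamma$ is the relative Lorentz factor of the components, (3) and (4) give the normal enthalpy, particle density and pressure as

$$W_{\rm n}=\frac{h}{1-\Gamma^2\mu^2},\qquad n_{\rm n}=\Gamma\mu W_{\rm n},\qquad p_{\rm n}=\frac{h}{1+\nu}.$$

These are the relations of [4], in the form valid at finite counterflow [5].

For $\eta=1$ and $\kappa=1/3$ one obtains the phonon gas of Carter and Langlois [14]. In general $\eta=1$ describes a fluid on a moving brane, as in [15] with constant warping. For dust, $\kappa=0$, the two Lagrangians coincide.

We call $f$ *admissible* if $\kappa\equiv0$, or if

$$0<\kappa\le\tfrac13,\qquad |\partial_\ell^{\,j}\ln\kappa|\le B_j\quad(j\ge1). \tag{5}$$

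All power laws with $3\le\nu\le\infty$ are admissible, with $B_j=0$. So is a cold gapped gas, $p\propto T^qe^{-\Delta/T}$: there $\kappa=T/\Delta+O(T^2)$, and every $\partial_\ell^{\,j}\ln\kappa$ is smooth in $T$ at $T=0$. Its equation of state may be modified freely above the temperatures reached by the solution.

## 3. Relativistic two-fluid dynamics

The equations of motion are [14]

$$\nabla_an^a=0,\qquad \nabla_as^a=0,\qquad u^a\nabla_{[a}\theta_{b]}=0,\qquad \nabla_{[a}\mu_{b]}=0. \tag{6}$$

They imply $\nabla^aT_{ab}=0$. The connections of $\mathcal G$ and $g$ differ by $c^{-2}\mu^b\nabla_a\mu_d$, so the second and third equations become

$$u^a\nabla_a\ell+\nabla_au^a+\eta c^{-2}\mu^bu^a\nabla_a\mu_b=0, \tag{7}$$

$$u^a\nabla_au^b+c^{-2}\mu^bu^au^d\nabla_a\mu_d+\kappa\Pi^{ab}\nabla_a\ell=0, \tag{8}$$

where $\Pi^{ab}=\mathcal G^{ab}+u^au^b$. Contracting (8) with $\mu_b$ gives

$$s^a\nabla_a(Tu^b\mu_b)=c^{\eta-2}h\,(u^au^b\nabla_a\mu_b-\kappa\mu^a\nabla_a\ell).$$

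Since $dp=\kappa h\,d\ell$, particle conservation then reads

$$A^{ab}\nabla_a\mu_b+(1-\eta)\frac{\kappa h}{c^2}\mu^a\nabla_a\ell=0,\qquad A^{ab}=\frac{1-\eta p}{c}\mathcal G^{ab}-c^{\eta-2}h\,u^au^b. \tag{9}$$

We need an energy identity for these equations. In a frame $E_a$ write $u=u^0(E_0+v^iE_i)$, so that $u^0$ is a function of $g,\mu_a,v$. Vary $\mu_a,v,\ell$ at fixed metric and put

$$\psi_a=\delta\mu_a,\qquad z=\delta\ell,\qquad \xi=u^a\psi_a,\qquad w^a=\delta u^a+c^{-2}\mu^a\xi .$$

The last combination is a "good unknown" in the sense of Alinhac [16]. The normalization of $u$ gives $\mathcal G_{ab}u^aw^b=0$. Using $u^aE_{[a}\psi_{b]}=0$ at principal order, the principal parts of (9), (7) and (8) are respectively

$$\begin{aligned}
&A^{ab}E_a\psi_b+(1-\eta)\kappa hc^{-2}\mu^aE_az,\\
&u^aE_az+E_aw^a-(1-\eta)c^{-2}\mu^aE_a\xi,\\
&u^aE_aw^b+\kappa\Pi^{ab}E_az .
\end{aligned} \tag{10}$$

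Multiply them by $-\xi$, $\kappa hz$ and $h\mathcal G_{bd}w^d$, and add. With frozen coefficients the sum is $E_aJ^a$, where

$$\begin{aligned}
J^a={}&-\xi A^{ab}\psi_b+\tfrac12u^aA^{bd}\psi_b\psi_d+\tfrac12hu^a\big(\kappa z^2+\mathcal G_{bd}w^bw^d\big)\\
&+\kappa hz\big(w^a-(1-\eta)c^{-2}\mu^a\xi\big).
\end{aligned} \tag{11}$$

In an orthonormal frame where both components are at rest, $u^0=1/c$, $\mu^0=\mu$ and $w^0=0$. Then

$$2cJ^0=\frac{1-\eta p}{c}\big(\xi^2+\psi_i\psi_i\big)+h\Big(c^{\eta-2}\xi^2+\kappa z^2+|w|^2-2(1-\eta)\kappa\mu\,\frac{z\xi}{c}\Big).$$

The mixed term in the last bracket is at most $\sqrt\kappa\,(\kappa z^2+\xi^2/c^2)$ in size. Suppose that $\kappa\le1/3$, that $h$ is bounded, and that $c$ and $1-\eta p$ are bounded below. Then

$$J^0\asymp|\psi_a|^2+h|\delta v|^2+\kappa hz^2, \tag{12}$$

where $\asymp$ means bounded above and below by constant multiples. The constants are uniform as $\kappa,h\to0$. The same holds in a uniform neighbourhood of these states, as one sees by expressing (11) in the variables $\psi_a$, $\sqrt h\,\delta v$ and $\sqrt{\kappa h}\,z$.

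## 4. Universe with superfluid Chaplygin gas

### 4.1. Equations of motion

Let space be a torus $\mathbb T^3$ and write

$$g=-N^2dt^2+\gamma_{ij}(e^tdx^i+\beta^idt)(e^tdx^j+\beta^jdt).$$

Components refer to the frame $E_0=\partial_t$, $E_i=e^{-t}\partial_i$. We put $D=E_0+v^iE_i$, and $\partial$ without an index denotes the spatial coordinate derivatives. The unknowns are

$$U=(F,v,\ell),\qquad F=(g_{ab},\,E_dg_{ab},\,\mu_a).$$

We impose a wave gauge with a source, as in [10]. Our choice is $\Box t=-3$, $\Box x^i=0$. The reduced Einstein equations have the form

$$g^{ab}E_aE_bg_{de}=\mathcal Q_{de}(F)+h\,\widetilde{\mathcal Q}_{de}(U). \tag{13}$$

No explicit $t$ occurs, because the gauge and the frame are invariant under $(t,x)\mapsto(t+\lambda,e^{-\lambda}x)$. Initially we set $N=1$, $\beta=0$, and choose their time derivatives to satisfy the gauge. The constraints and $\nabla^aT_{ab}=0$ then propagate the gauge in the standard way.

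We also need a form of the equations that displays the damping. Let $\mathcal S$ denote any sum of terms that each contain a factor $E_iU$. The gauge conditions are

$$\partial_t\Big(\frac{e^{3t}\sqrt\gamma}{N}\Big)=e^{3t}(3N\sqrt\gamma+\mathcal S),\qquad \partial_t\Big(\frac{e^{2t}\sqrt\gamma\,\beta^i}{N}\Big)=e^{2t}\mathcal S .$$

Let $K=(K^i{}_j)$ be the second fundamental form. Combining the gauge conditions with the usual $3+1$ equations gives

$$\begin{aligned}
\partial_tN&=N^2(\operatorname{tr}K-3N)+\mathcal S, &\partial_t\beta&=-(3N^2-1)\beta+\mathcal S,\\
\partial_tK^i{}_j&=N(R^i{}_j-K^i{}_j\operatorname{tr}K)+\mathcal S,\quad &\partial_t\gamma&=2\gamma(NK-1)+\mathcal S .
\end{aligned} \tag{14}$$

Here $R^i{}_j$ is the projected spacetime Ricci tensor. By (4) it equals $3\delta^i_j$, plus terms quadratic in $\mu_a$ and terms proportional to $h$.

Let $T_*(t)$, $h_*(t)$, $\kappa_*(t)$ be the values of $T,h,\kappa$ at $\ell=-3t$, and define

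$$\mathfrak n=N\sqrt\gamma\,n^0,\qquad \mathfrak s=e^{3t}N\sqrt\gamma\,s^0,\qquad \pi_i=\theta_i/T_* .$$

Equations (6) become

$$\begin{aligned}
\partial_t\mathfrak n+3\mathfrak n&=-E_i(N\sqrt\gamma\,n^i),\quad &\partial_t\mu_i+\mu_i&=E_i\mu_0,\\
\partial_t\mathfrak s&=\mathcal S, &\partial_t\pi_i+(1-3\kappa_*)\pi_i&=\mathcal S .
\end{aligned} \tag{15}$$

### 4.2. Exact solution

Consider a flat Friedmann universe with scale factor $a$, and allow any $0\le\kappa\le1$. The particle and entropy densities obey $n=ka^{-3}$ and $s=s_0a^{-3}$, and the Hubble rate is $H=\sqrt\rho$.

For $\eta=1$, (3) and (4) give $n=\mu\rho$ and $\rho=(1+f(s))/c$. Hence

$$\rho=\sqrt{k^2a^{-6}+\big(1+f(s_0a^{-3})\big)^2}. \tag{16}$$

For $\eta=0$ we have $\sigma=sc$. In terms of the ratio $r=n_{\rm n}/n_{\rm c}=sT(sc)$,

$$n=\frac\mu c(1+r),\qquad \rho=\frac{1+r}{c}-p. \tag{17}$$

In both cases $n$ runs from $0$ to $\infty$ on $0\le\mu<1$, and

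$$(\partial n/\partial\mu)_s\ge1. \tag{18}$$

This derivative equals $(1+f)/c^3$ for $\eta=1$ and $(1+r-\kappa r\mu^2)/c^3$ for $\eta=0$. Thus $\mu$ is uniquely determined by $a$, and proper time is the quadrature $\int da/(a\sqrt\rho)$.

For Popov's model with $k>0$ we have $r\propto s^{1+\kappa}c^\kappa$ and $s\propto n$. The solution for every $\nu\ge1$ is therefore

$$\frac{r\sqrt{1-\mu^2}}{[\mu(1+r)]^{1+1/\nu}}=\text{const},\qquad a^3=\frac{k\sqrt{1-\mu^2}}{\mu(1+r)}. \tag{19}$$

At $\nu=\infty$ this is the exact solution of [4].

Let a prime denote $d/d\ln a$, and let $\mathcal D=(1+r)/\mu^2-\kappa r\ge1$. Differentiating (19) gives

$$(\ln\rho_{\rm c})'=\frac{3(\kappa r-1)}{\mathcal D},\qquad (\ln r)'=-3(1+\kappa)-\kappa(\ln\rho_{\rm c})'\le-3 .$$

So $r$ falls from $\infty$ to $0$. For finite $\nu$ the DE density has exactly one maximum, at $n_{\rm n}=\nu n_{\rm c}$.

The deceleration has the sign of

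$$Z=\frac{\rho+3P}{c}=\frac{1+r}{c^2}+\frac{2r}{1+\nu}-3,$$

which runs from $+\infty$ to $-2$. Consider a zero of $Z$. If $\kappa r\le1$, then $Z'<0$ directly. If $\kappa r>1$, then $c^2\ge(1+r)/3>2/3$, so $\mathcal D\ge2(1+r)$ and

$$c^2Z'\le-3r+3(\kappa r-1)<0.$$

Hence there is exactly one transition to acceleration. This proves the numerical finding of [4] that deceleration never resumes.

We now put the solutions (16) and (17) in the gauge of Section 4.1, and mark them by a bar. Any instant may be chosen as $t=0$. We rescale so that $a=\bar\sigma=1$ there.

Since $\mu/c\le n$, the quantity $c$ is bounded below. It follows that $\sigma\asymp a^{-3}$ and $0\le H-1\le Ca^{-3}$. The equations

$$\partial_t\bar N=3\bar N^2(H-\bar N),\qquad \partial_t\ln a=\bar NH$$

give first $1\le\bar N\le\max H$ and $a\ge e^t$, and then

$$\bar N-1=O(e^{-2t}),\qquad a\asymp e^t,\qquad \bar\ell+3t=O(1),\qquad \bar\mu,\ \bar h,\ H-1=O(e^{-3t}). \tag{20}$$

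### 4.3. Nonlinear stability

Our main result is the following.

**Theorem.** *Fix the torus, $\eta$, the constants $B_j$ and a number $Q>1$. There are an integer $m$ and constants $\varepsilon_0,C>0$, depending only on these, with the following property.*

*Take any admissible $f$ and any solution $\bar U$ of Section 4.2 which at $t=0$ satisfies*

$$0\le\bar\mu\le1-Q^{-1},\qquad Q^{-1}\le\bar h\le Q,\qquad \eta\bar p\le1-Q^{-1}.$$

*Take smooth initial data that satisfy the Einstein constraints, have $\mu_idx^i$ closed, and obey*

$$\varepsilon:=\|\gamma-\bar\gamma\|_{H^{m+1}}+\|(K-\bar K,\ \mu_a-\bar\mu_a,\ v,\ \ell-\bar\ell)\|_{H^m}<\varepsilon_0 .$$

*Then the Einstein–superfluid equations have a smooth solution for all $t\ge0$, and*

$$\|U-\bar U\|_{C^2}\le C\varepsilon. \tag{21}$$

*The spacetime is future causally geodesically complete. As $t\to\infty$, $N\to1$, $\beta\to0$, $\gamma$ tends to a Riemannian metric $\gamma_\infty$, and*

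$$R_{abde}-(g_{ad}g_{be}-g_{ae}g_{bd})=O(e^{-t/2}),\qquad T_{ab}+g_{ab}=O(e^{-2t}),\qquad \sigma\asymp e^{-3t}. \tag{22}$$

*Moreover $e^t\mu_idx^i$ tends to a closed form $\varpi$ in the cohomology class of the initial $\mu_idx^i$, and*

$$c^2=1+e^{-2t}\big(|\varpi|^2_{\gamma_\infty}+o(1)\big). \tag{23}$$

The proof lets high derivatives grow at a rate independent of their order, and recovers low derivatives by interpolation. We borrow this strategy from work on big bang stability [17]. Near the dust limit the density is controlled with one derivative fewer than the velocity, as in [12]. We compensate for this with an explicit correction to the energy.

**Step 1: structure of the equations.** Put

$$X(t)=\sup_{0\le t'\le t}\|U-\bar U\|_{C^2}(t'),$$

and assume $X\le\varepsilon_1$ for a small constant $\varepsilon_1$. Call a function of $U$ *regular* if it and each of its derivatives are uniformly bounded on the $\varepsilon_1$-neighbourhood of the background orbit.

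By (5) and (20), the functions $h$, $\kappa$ and $p/h$ are regular. Derivatives of $h$ and $\kappa$ are regular multiples of $h$ and $\kappa$. Also $h\asymp h_*$, $\kappa\asymp\kappa_*$ and $T\asymp T_*$. Since $1\le d\ln h/d\ell\le4/3$, the weight $\omega=\sqrt{h_*}$ decreases and satisfies

$$C^{-1}e^{-2t}\le\omega\le Ce^{-3t/2}. \tag{24}$$

Three facts can be read off the equations:

- In (9) and (13), every term that depends on $v$ or $\ell$ carries a factor $h$.
- In (8) and (9), derivatives of $\ell$ carry a factor $\kappa$, and (8) has no other dependence on $\ell$.
- In (7), $\ell$ occurs only through $D\ell$.

After substituting $\partial_t\mu_i$ from (15), equations (7)–(9) form a linear system for $(\partial_t\mu_0,D\ell,Dv)$. On the background, (10) shows that the velocity block is a multiple of the identity. Up to factors bounded above and below, the remaining block has determinant

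$$-(1-\eta p)c^{-3}-hc^{\eta-4}\big(1-(1-\eta)\kappa\mu^2\big).$$

This is bounded away from zero. Solving the system and substituting back into (9), we obtain, together with (13),

$$\partial_tF=\mathcal R_0+h\mathcal R_1,\qquad Dv=\mathcal R_2,\qquad D\ell=\mathcal R_3. \tag{25}$$

Each $\mathcal R$ is affine in $(E_iF,E_iv,\kappa E_i\ell)$ with regular coefficients, and $\mathcal R_0$ involves only $F$ and $E_iF$. In particular,

$$|E_aU|+|E_aE_bU|\le C,\qquad |\partial U|+|\partial E_aU|\le CX. \tag{26}$$

**Step 2: high derivatives.** For $m\ge3$ define, with $L^2$ norms and spatial multi-indices $I$,

$$\mathcal N^2=\sum_{1\le|I|\le m}\Big(\|\partial^IF\|^2+\omega^2\|\partial^Iv\|^2+\omega^2\kappa_*\|\partial^I\ell\|^2\Big)+\omega^2\sum_{1\le|I|\le m-1}\|\partial^I\ell\|^2 .$$

We claim that

$$\mathcal N(t)\le C\mathcal N(0)\,e^{(M_0+C_mX(t))\,t}. \tag{27}$$

In this step only the constants written $C_m$ depend on $m$.

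Apply $\partial^I$ to (7)–(9) and (13). The result is the linearized system for $\delta U=\partial^IU$, plus a remainder. Each remainder term has total order $|I|$ and contains at least two factors $\partial^JU$ or $\partial^JE_aU$ with $1\le|J|\le m-1$. We use the Moser inequality [18]

$$\Big\|\prod_i\partial^{J_i}f_i\Big\|\le C_q\sum_i\|f_i\|_{H^q}\prod_{j\ne i}\|f_j\|_{L^\infty},\qquad \sum_i|J_i|\le q .$$

Applied to (25), it bounds by $C_m\mathcal N$ the $H^{m-2}$ norms of

$$\partial E_aF,\qquad \omega\,\partial E_av,\qquad \omega\sqrt{\kappa_*}\,\partial E_a\ell .$$

The same bound for $\partial F$, $\omega\partial v$ and $\omega\partial\ell$ holds by definition.

Now apply the inequality to the remainders, with $q=m-2$ and $f_i\in\{\partial U,\partial E_aU\}$. Give (9) and (13) weight 1, give (8) weight $\omega$, and give (7) weight $\omega\sqrt{\kappa_*}$. By (26) and the three facts of Step 1, each weighted remainder has $L^2$ norm at most $C_mX\mathcal N$.

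The undifferentiated terms of the linearized system have coefficients independent of $m$. They are:

- $O(|\delta F|+|\delta v|)$ in (7);
- $O(|\delta F|+|\delta v|+\kappa|z|)$ in (8);
- $O(|\delta F|+h|\delta v|)+bz$ in (9) and (13).

Here $b$ is $h$ times an expression affine in $E_aU$ with regular coefficients. By (26),

$$|b|+|\partial b|+|Db|\le C\omega^2.$$

For the matter equations we use the current (11). For each metric component $\psi=\partial^Ig_{de}$ we use the first two terms of (11), with $g^{ab}$ in place of $A^{ab}$ and $\psi_a=E_a\psi$, and we add $\psi^2$ to the density. Let $\mathcal E_0$ be the sum over $I$ of the integrated densities. By (12), it is equivalent to the first sum in $\mathcal N^2$.

Derivatives of the coefficients of (11) retain their factors $h$ and $\kappa$. The commutators $[E_a,E_b]$ produce only undifferentiated terms. Hence all contributions to $d\mathcal E_0/dt$ are bounded by $(C+C_mX)\mathcal N^2$, except for the integrals

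$$\int bz\,D\psi\,d^3x,\qquad |I|=m,$$

in which we have absorbed $\pm u^0$ into $b$. For the condensate, $\psi=\partial^I\varphi$ with $\varphi$ a local potential of $\mu_a$; this $\psi$ is single valued.

A direct estimate of these integrals would cost a factor $\kappa_*^{-1/2}$. Instead, write $z=\partial_jz_1$, where $z_1$ is a derivative of $\ell$ of order $m-1$. Integrating by parts in space and then along $D$ gives

$$\begin{aligned}
\int bz\,D\psi={}&-\frac d{dt}\int bz_1\partial_j\psi+\int\big(D(bz_1)+bz_1E_iv^i\big)\partial_j\psi\\
&-\int z_1\big(\partial_jb\,D\psi+b\,\partial_jv^iE_i\psi\big).
\end{aligned} \tag{28}$$

Differentiate the last equation of (25), and again separate the linear part from the remainder. This gives

$$\omega^2\sum_{1\le|J|\le m-1}\|D\partial^J\ell\|^2\le(C+C_mX)^2\mathcal N^2. \tag{29}$$

Indeed, derivatives of $\ell$ of order $m$ occur in $D\partial^J\ell$ only with a factor $\kappa$, and the commutator $[\partial^J,D]\ell$ contains none. Each multi-index is counted a bounded number of times in these sums, so $C$ is independent of $m$.

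We have $\partial_j\psi=e^tE_j\psi$, and $\omega e^t\le C$ by (24). The last two integrals in (28), summed over $I$, are therefore at most $(C+C_mX)\mathcal N^2$. Also

$$\Big|\int bz_1\partial_j\psi\Big|\le C\omega\|z_1\|\,\|E_j\psi\| .$$

For a large constant $L$, independent of $m$, the corrected energy

$$\mathcal E=\mathcal E_0+\sum_{|I|=m}\sum_\psi\int bz_1\partial_j\psi+L\omega^2\sum_{1\le|J|\le m-1}\|\partial^J\ell\|^2$$

is thus equivalent to $\mathcal N^2$. By (28) and (29), $d\mathcal E/dt\le2(M_0+C_mX)\mathcal E$. This proves (27).

**Step 3: low derivatives.** Fix $m$ so large that $\vartheta=4/(m-2)$ satisfies $\vartheta(M_0+3)\le1/2$. Constants may now depend on $m$. Assume $X\le\varepsilon_2\le\varepsilon_1$, with $C_m\varepsilon_2\le1$.

By (24) and (27), $\|\partial U\|_{H^{m-2}}\le C\varepsilon e^{(M_0+3)t}$. We also have $\|\partial U\|_{L^2}\le CX$. Interpolation and the embedding $H^4\subset C^2$ give

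$$\Phi:=e^{-t}\|\partial U\|_{C^2}\le Ce^{-t/2}X^{1-\vartheta}\varepsilon^\vartheta. \tag{30}$$

Every term $\mathcal S$ in (14), and every right-hand side in (15), has $C^2$ norm at most $C\Phi$.

Split the variables into

$$y=(N-1,\ \beta,\ \hat K,\ \mu_i,\ \mathfrak n),\qquad Y=(\gamma,\ \mathfrak s,\ \pi),\qquad \hat K=K-1 .$$

The map $(\mu_0,\ell,v)\mapsto(\mathfrak n,\mathfrak s,\pi)$ is uniformly invertible near the background. By isotropy its Jacobian there is block diagonal. The vector block is $(T/T_*)u^0\gamma_{ij}$. The scalar block is uniformly nonsingular by (18) and $\partial\ln s/\partial\ell=1$.

Equations (14) recover $\partial_tg_{ab}$ from $(y,Y)$ up to $\mathcal S$. So, with $\zeta_1=\|y-\bar y\|_{C^2}$ and $\zeta_2=\|Y-\bar Y\|_{C^2}$,

$$\|U-\bar U\|_{C^2}\le C(\zeta_1+\zeta_2+\Phi),\qquad \zeta_1+\zeta_2\le CX. \tag{31}$$

By (3), $\mu_0$ is a linear combination of $\mathfrak n$ and $\mu_i$ with regular coefficients. Thus (14) and (15) give

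$$\partial_ty=-\Lambda y+\mathcal B(U)(y,y)+h\,\mathcal B_1(U)+\mathcal S,$$

with $\mathcal B,\mathcal B_1$ regular and

$$\Lambda y=\big(3(N-1)-\operatorname{tr}\hat K,\ \ 2\beta,\ \ 3\hat K+(\operatorname{tr}\hat K)1,\ \ \mu_i,\ \ 3\mathfrak n\big).$$

The matrix $\Lambda$ is diagonalizable, with eigenvalues $1,2,3,6$. We measure $y$ in an eigenbasis.

Up to $\mathcal S$, the derivative $\partial_t\gamma$ is a regular multiple of $y$. The linear term in the equation for $\pi$ cannot increase its norm, because $\kappa_*\le1/3$. Subtract the background equations and use $|\bar y|+h_*\le Ce^{-2t}$. For small $\varepsilon_2$, the upper right derivatives satisfy

$$\begin{aligned}
\dot\zeta_1&\le-\tfrac34\zeta_1+Ce^{-2t}(\zeta_1+\zeta_2)+C\Phi,\\
\dot\zeta_2&\le C_1\zeta_1+Ce^{-2t}(\zeta_1+\zeta_2)+C\Phi .
\end{aligned}$$

Gronwall's inequality for $\zeta_2+2C_1\zeta_1$, with (30) and (31), yields $X\le C(\varepsilon+X^{1-\vartheta}\varepsilon^\vartheta)$. Young's inequality and the equation for $\zeta_1$ then give

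$$X\le C\varepsilon,\qquad \zeta_1\le C\varepsilon e^{-t/2}. \tag{32}$$

For small $\varepsilon_0$ this strictly improves the assumption $X\le\varepsilon_2$. By continuity, (32) holds for every smooth solution throughout its interval of existence.

**Step 4: existence.** First let $\kappa>0$. Evolve (13) in first-order form, together with (7)–(9) and $u^a\nabla_{[a}\mu_{b]}=0$. By (11) and (12), this system is symmetrizable hyperbolic. The two-form $\nabla_{[a}\mu_{b]}$ is Lie transported along $u$, so it remains zero.

Such a system has a unique local smooth solution. It continues as long as it stays bounded in $C^1$ and within a compact subset of the domain of hyperbolicity [18]. By (32), the solution is global.

For dust, approximate $T=T_0$ by $T=T_0\sigma^\kappa$ with constant $\kappa\downarrow0$. Keep the initial $\gamma,K,\mu_a$, and adjust $(\ell,v)$ so that $T_{00}$ and $T_{0i}$ do not change. The implicit function theorem allows this, since

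$$(\ell,v)\mapsto c^\eta h\,(u^0)^2(1,\gamma_{ij}v^j)$$

is locally invertible. The new data satisfy the constraints and converge smoothly to the dust data.

All our constants are independent of $\kappa$. Estimate (27), used for every $m$, and equations (25) bound all derivatives on finite time intervals. By the Arzelà–Ascoli theorem a subsequence converges to a smooth global dust solution, which obeys (32).

**Step 5: late times.** By (20) and (32), $y$ and $\mu_a$ are $O(e^{-t/2})$ in $C^2$. So $\partial_t\gamma$ is integrable, and $\gamma$ converges.

The first line of (15) gives $\mathfrak n=O(e^{-3t/2})$, since $n^i$ is a regular multiple of $\mu_a$. It also gives

$$\partial_t(e^t\mu_i)=\partial_i\mu_0=O(e^{-t/2})\quad\text{in }C^1.$$

Hence $\varpi$ exists and has the stated cohomology class. By (3),

$$|\mu_0|\le C|\mathfrak n|+C(|\beta|+h)|\mu_i|=O(e^{-3t/2}).$$

This proves (23) and the estimate of $T_{ab}$. The curvature estimate follows from the Gauss, Codazzi and Einstein equations. The estimate of $\sigma$ follows from (20) and (21).

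Finally, let $\mathcal W$ be the energy of a causal geodesic relative to the slices. At late times $K$ is positive, so the geodesic equation gives $d\ln\mathcal W/dt\le C|E_iN|\le Ce^{-t}$. Thus $\mathcal W$ is bounded, and the affine parameter $\int N\,dt/\mathcal W$ diverges. The theorem is proved. ∎

### 4.4. Counterflow instability

Now take a power law with $1\le\nu<3$, and a background with $\bar\mu>0$ and $\eta\bar p<1$. Suppose that a solution exists for all $t\ge0$, and that $\ell+3t$, $\mathcal G_{ib}u^b$ and $\partial v$ remain bounded. This would follow from (21) with small $\varepsilon$.

By the third equation of (6), the circulation $\oint\theta$ around a loop carried by the normal component is constant. The loop moves according to $dx^i/dt=e^{-t}v^i$, so its coordinate length stays bounded. The coordinate components of $\theta$ are

$$e^t\,T\,\mathcal G_{ib}u^b=O\big(e^{(1-3/\nu)t}\big)\longrightarrow0 .$$

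Every circulation must therefore vanish. In other words, *a solution whose initial $\theta_idx^i$ is not exact cannot remain close to the Friedmann solution for all time.*

Such data exist arbitrarily near the background. Keep $\gamma$, $\mu_0$ and $\ell$ unchanged, and choose a small constant $v\ne0$. Since $\bar\mu>0$, the implicit function theorem solves the momentum constraint

$$T^0{}_i=n^0\mu_i+s^0\theta_i=0$$

for a small constant $\mu_i$. The choice $K^i{}_j=\sqrt{T_{00}}\,\delta^i_j$ solves the Hamiltonian constraint.

If $\theta_i$ were zero, then $\mu_i=0$ and hence $v=0$. So $\theta$ has nonzero circulation around the torus, and stability fails for every $1\le\nu<3$.

## 5. Conclusion

Within the range $\nu\ge1$ of [4], the flat SCG universe is nonlinearly stable if and only if $\nu\ge3$. The phonon gas lies on the boundary and is stable. In the stable range the DM density decays as $a^{-3(1+1/\nu)}$, and the geometry becomes locally de Sitter. One neighbourhood size serves for the fitted value $\nu\approx25$, for the range $\nu>10^5$ estimated in [4], and for dust.

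The approach to this end state differs from the homogeneous one. In a Friedmann universe $c$ tends to 1 from below, with a correction of order $a^{-6}$. By (23), wherever $\varpi\ne0$ the correction is of order $a^{-2}$ and has the opposite sign. Such regions exist whenever the condensate has nonzero circulation. There $\mu_a$ becomes spacelike, so the condensate has no rest frame, although the Lagrangian (2) stays regular. Fournodavlos [19] found the same change of causal character for a massless scalar field.

Setting $\mu_a=0$ gives the Einstein–Euler equations with a positive cosmological constant. Our proof then treats dust, radiation and all intermediate linear equations of state with a single smallness threshold. The critical value $\kappa=1/3$ agrees with the one found by Rendall [20] for a single fluid.

The theorem concerns small perturbations of an ideal medium, measured in a Sobolev norm whose order we have not computed. It does not describe halo formation, baryons or dissipation. For exact dust we proved existence and bounds on every smooth solution, but not uniqueness. For $\nu<3$ the final state remains open, and the extremely tilted fluids of [21] suggest a candidate.
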